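# Selective Inference for Average Treatment Effects in Adaptive Experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

Selective randomization tests correct for data-dependent designs and hypotheses without a model for the outcomes, but they concern sharp null hypotheses. We solve the corresponding problem for the average effect among the participants, with unrestricted effect heterogeneity and an arbitrary selection rule. The experimenter hides a random share of the units from the interim analyses. The correction then depends on one observable number: the probability that hiding a different random share reproduces the selection. We prove that, given this number, a simple threshold rule is least favourable among all selection rules. This yields an explicit adjustment of Neyman's critical value whose conditional validity holds asymptotically and uniformly over populations, rules and selection events, however rare. The test can be made exact under Fisher's null at no asymptotic cost, and it is asymptotically most powerful after threshold selection. We also give an interval with finite-sample conditional coverage. For every monotone rule in a balanced binary trial, its length matches a lower bound up to an additive $O(n^{-1/2})$. The lower bound shows that data splitting does not solve this problem.

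## 1 Introduction

Randomized experiments have been analysed in two ways for about a century. Fisher (1935) asked whether the treatment affects anyone and obtained an exact test. Neyman (1923) asked for the average effect among the participants. He found that the variance of his estimator depends on pairs of potential outcomes that are never seen together, and he replaced it by an estimable upper bound.

Freidling, Zhao and Gao (2024) carried Fisher's approach over to experiments in which interim data determine recruitment, treatment probabilities and the hypothesis. Their test compares the realized assignment with assignments that lead to the same decisions. It needs the missing potential outcomes to be imputed, and the authors list hypotheses about average effects as an open direction.

Neyman's device does not carry over in an obvious way. The bias caused by selection depends on the covariance between the estimator and whatever the selection rule looked at. This covariance is unidentified too, and overstating a variance can overcorrect the bias as easily as it widens an interval. This article shows how to avoid the covariance altogether.

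### 1.1 Overview of the Replication P-value

**Example 1.** In a two-stage enrichment trial, an algorithm examines the first stage and picks a subgroup, for instance by fitting a tree or by choosing a cut-off for a genetic risk score. The second stage recruits from this subgroup. We want a confidence interval for the average effect among all its participants that is valid given the choice.

Suppose each participant is *masked*, that is, hidden from the interim analyses, independently with probability $\eta$. After the trial we redraw the masks of the relevant participants and replay the interim analyses on the observed data. Let $\rho$ be the probability that the replay makes the same decisions. We call it the *replication probability*. No outcome has to be imputed to compute it.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $a=\sqrt{(1-\eta)/\eta}$. Define

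$$
Q(u,x)=\frac{\int_u^\infty \phi(v)\,\Phi\{\Phi^{-1}(x)+a(v-u)\}\,dv}{\int_{-\infty}^\infty \phi(v)\,\Phi\{\Phi^{-1}(x)+a(v-u)\}\,dv},\qquad 0<x<1, \tag{1}
$$

and $Q(u,1)=1-\Phi(u)$. Our p-value is

$$
Q(\text{Neyman's } t\text{-statistic},\ \rho),
$$

where the statistic uses masked and unmasked participants alike.

Formula (1) is the exact selective p-value in one special problem: the data are normal, and a result is selected when its unmasked part exceeds a threshold. Our main theorem says that it remains valid for every selection rule and for independent data that need be neither normal nor identically distributed. The rule may be discontinuous and may use any feature of the unmasked data. When the selection is stable, $\rho$ is near one and Neyman's analysis is recovered.

### 1.2 Related Work

For non-adaptive experiments, studentized permutation and randomization tests are exact under sharp nulls and asymptotically valid under weak nulls (Chung and Romano, 2013; Wu and Ding, 2021; Cohen and Fogarty, 2022). Li and Zhao (2026) develop design-based Wald inference for adaptive experiments, and Freidling (2026) gives finite-sample intervals for fixed designs. None of these conditions on a selection. Gao (2025) extends selective randomization tests to subgroups defined by a continuous biomarker.

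Conditional inference that reuses the selection sample is known as data carving (Fithian, Sun and Taylor, 2014). Its asymptotic theory treats rules that act on approximately normal statistics with an estimable covariance (Tian and Taylor, 2018; Panigrahi, 2023; Chen and Andrews, 2023). Bakshi et al. (2026) need no lower bound on the selection probability, but they prescribe the selection mechanism. Liu, Markovic-Voronov and Taylor (2022) rerun a black-box rule, assuming that it depends on a known asymptotically normal summary. Gunsilius, Van Dijcke and Wüthrich (2026) use subsampling under asymptotically stable selection.

Closest in spirit are Terada and Shimodaira (2017). They turn bootstrap probabilities of the selection event into approximate selective p-values, in a normal model with smooth or nearly flat boundaries. To our knowledge, no earlier method gives conditional inference for a finite-population average effect after an arbitrary rule.

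Several ingredients are borrowed. Holding out a share of the units at each stage was suggested by Freidling, Zhao and Gao (2024). Selection frequencies under subsampling are the basis of stability selection (Meinshausen and Bühlmann, 2010). The gradient bound behind (1) is a discrete form of an inequality of Bakry and Ledoux (1996), also familiar from randomized smoothing (Cohen, Rosenfeld and Kolter, 2019). Our main proof uses the method of Stein (1972). The finite-sample interval uses Rao–Blackwellization in the manner of Cohen and Sackrowitz (1989). The lower bound uses two extreme pairings of potential outcomes, as in Robins (1988).

### 1.3 Organization of the Article

Section 2 describes the experiment. Section 3 states the main theorem and derives tests and intervals. Section 4 shows in what sense they cannot be improved, and Section 5 discusses limitations. Complete proofs are in the Supplementary Material.

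## 2 Masked Adaptive Experiments

### 2.1 Experimental Set-up and Notation

Each unit $i$ in a pool has fixed covariates and fixed potential outcomes $y_i(0),\dots,y_i(J)\in[0,1]$. Nothing else is assumed about them, so time trends and heterogeneous effects are unrestricted.

The experiment has $K$ stages, which recruit disjoint sets $R_1,\dots,R_K$. These may be empty, which allows for early stopping. A recruited unit receives a treatment $Z_i$ and a mask $H_i\in\{0,1\}$, and its outcome is $Y_i=y_i(Z_i)$. The interim analysis after stage $k$ returns a decision $S_k$, and we write $S=(S_1,\dots,S_K)$. Random numbers used for recruitment or by the interim analyses are held fixed.

The value of $S$ determines a set $I$ of $n$ recruited units and two arms, which we label $1$ and $0$. The target is

$$
\tau=\frac1n\sum_{i\in I}\tau_i,\qquad \tau_i=y_i(1)-y_i(0).
$$

### 2.2 Assumptions

**(A1)** The set $R_k$ and the treatment probabilities $e_i(\cdot)$ for $i\in R_k$ are determined by the covariates and $S_1,\dots,S_{k-1}$. Given the past, all treatments and masks in stage $k$ are independent, with $Z_i\sim e_i$ and $\mathbb P(H_i=1)=\eta\in(0,1)$.

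**(A2)** The decision $S_k$ is a function of the covariates, the masks drawn so far, and the pairs $(Z_i,Y_i)$ of the units recruited so far with $H_i=0$.

**(A3)** For all $i\in I$, we have $e_i(0),e_i(1)\ge e_0>0$.

The function in (A2) is arbitrary. The experimenter can enforce all three assumptions.

**Proposition 1.** *Assume (A1) and (A2). Condition on $S=s$ and on the treatments and masks of the recruited units outside $I$. Then the law of $(Z_i,H_i)_{i\in I}$ is proportional to*

$$
f\cdot\prod_{i\in I}e_i(z_i)\,\eta^{h_i}(1-\eta)^{1-h_i},
$$

*where $f$ is the indicator that the interim analyses return $s$. It depends on $z_i$ only when $h_i=0$.*

*Proof.* On $\{S=s\}$ the sets $R_k$ and the probabilities $e_i$ are fixed. Multiplying conditional probabilities stage by stage gives this product over all recruited units, times the indicators of $S_k=s_k$. The factors of the units outside $I$ are constant. The last claim is (A2). ∎

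This is the factorization of Freidling, Zhao and Gao (2024, Proposition 2) with masks added. The replication probability $\rho$ is the mean of $f$ over fresh masks for the units in $I$, with everything else held at its observed value.

Write $p=\mathbb P(S=s)$. Conditioning on $S=s$ reweights the data by $\rho/p$, so

$$
\mathbb P(\rho<t\mid S=s)\le t/p,\qquad \mathbb E\{\log(1/\rho)\mid S=s\}\le\log(1/p). \tag{2}
$$

The second inequality follows from $\mathbb E(1/\rho\mid S=s)\le1/p$ and Jensen's inequality.

## 3 Selective Inference for Average Effects

### 3.1 Selective Distribution of a Sum

We state the main theorem for general independent data. Let $X_1,\dots,X_n$ be independent. Let $H_1,\dots,H_n$ be independent Bernoulli$(\eta)$ variables, independent of $X$. Let $f\in[0,1]$ be any measurable function of $H$ and $(X_i:H_i=0)$ with $\mathbb Ef>0$. Put

$$
\mathbb P_f(A)=\frac{\mathbb E(f\mathbf 1_A)}{\mathbb Ef},\qquad \rho=\mathbb E(f\mid X).
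$$

By Proposition 1, the experiment is of this form with $X_i=Z_i$.

**Theorem 1.** *Let $T=\sum_iT_i$, where $T_i$ is a function of $X_i$ with $\mathbb ET_i=0$ and $|T_i|\le M/\sqrt n$, and $\operatorname{Var}T=1$. For $\alpha\in(0,1/2)$ and $\varepsilon>0$ there is a constant $C=C(\alpha,\varepsilon,\eta,M)$ such that, for all $n\ge3$, all $L\in[\log n,\sqrt n]$ and all $f$,*

$$
\mathbb P_f\{Q(T,\rho)\le\alpha,\ \rho\ge e^{-L}\}\le\alpha+\varepsilon+C\Big(\frac L{\sqrt n}+\frac1{\sqrt L}\Big).
$$

The bound does not involve $f$ or the selection probability $\mathbb Ef$. The condition $\rho\ge e^{-L}$ is checked on the data and is not an assumption about the population.

*Proof Sketch.* The probability of selection given that unit $i$ is masked does not depend on $X_i$. This gives an exact integration-by-parts identity under $\mathbb P_f$, in which selection appears as a drift $D$. Given the data, $D$ is the mean of a linear function of the masks on an event of probability $\rho$. The Neyman–Pearson lemma therefore bounds it by the drift of a threshold rule with the same $\rho$. We construct a test function of $(T,\rho)$ that solves the Stein equation for all threshold rules at once and is monotone in the drift. Inserting it into the identity gives the result. The full proof is in Sections S1–S3. ∎

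### 3.2 Hypothesis Testing

All sums now run over $I$. Define

$$
\hat\mu_l=\frac{\sum_{Z_i=l}Y_i/e_i(l)}{\sum_{Z_i=l}1/e_i(l)},\qquad
\hat\tau=\hat\mu_1-\hat\mu_0,\qquad
\hat\sigma^2=\frac1n\sum_{l=0,1}\sum_{Z_i=l}\frac{(Y_i-\hat\mu_l)^2}{e_i(l)^2}.
$$

For constant treatment probabilities, these are the difference in means and, to first order, Neyman's variance estimator. Let $\bar y(l)$ be the mean of $y_i(l)$ over $I$, and put

$$
\xi_i^\circ=\sum_{l=0,1}(2l-1)\,\mathbf 1\{Z_i=l\}\,\frac{y_i(l)-\bar y(l)}{e_i(l)}.
$$

The asymptotic results need the usual non-degeneracy condition, where variances refer to $Z_i\sim e_i$.

**(A4)** $\sigma^2:=n^{-1}\sum_i\operatorname{Var}\xi_i^\circ\ge\sigma_0^2>0$.

Fix a sequence with $\log n\le L_n=o(\sqrt n)$.

**Definition 1.** The *replication p-value* for the hypothesis $\tau\le\tau_0$ is

$$
P_{\rm rep}(\tau_0)=Q\big(\sqrt n(\hat\tau-\tau_0)/\hat\sigma,\ \rho\big).
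$$

It is set to $1$ if $\rho<e^{-L_n}$ or the statistic is undefined.

**Theorem 2.** *Fix $\alpha\in(0,1/2)$, $\eta$, $e_0$, $\sigma_0$ and $(L_n)$. There is a sequence $\varepsilon_n\to0$, depending only on these, such that under (A1)–(A4)*

$$
\mathbb P\{P_{\rm rep}(\tau_0)\le\alpha\mid S=s\}\le\alpha+\varepsilon_n
$$

*for every population, design, selection rule and possible value $s$ with $|I|=n$ and $\tau\le\tau_0$. The same holds given, in addition, the treatments and masks outside $I$.*

By (2), the cut-off is inactive with probability tending to one whenever $\log(1/p)=o(L_n)$.

Fisher's exactness can be retained. Suppose the units in $I$ can receive only arms $0$ and $1$. Let $P_{\rm sel}$ be the selective randomization p-value of Freidling, Zhao and Gao (2024) with test statistic $P_{\rm rep}(0)$. That is, impute $y_i(0)=y_i(1)=Y_i$ for $i\in I$, draw treatments and masks from the law in Proposition 1, and compute the probability that the statistic is at most its observed value.

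**Corollary 1.** *Consider the test that rejects when $\max\{P_{\rm rep}(0),P_{\rm sel}\}\le\alpha$. Under Fisher's null on $I$, its selective type-I error is at most $\alpha$ for every $n$. Under (A4) and $\tau\le0$, it is at most $\alpha+\varepsilon_n$. Moreover, for each $\varepsilon\in(0,\alpha)$, uniformly under (A1)–(A4),*

$$
\mathbb P\{P_{\rm rep}(0)\le\alpha-\varepsilon,\ P_{\rm sel}>\alpha\mid S=s\}\to0 .
$$

The last statement says that exactness costs no power asymptotically. Its proof applies Theorem 2 to the imputed population, in which the observed selection may be extremely rare.

### 3.3 Computability

The p-value $P_{\rm rep}$ requires only independent replays of the interim analyses. It needs neither a description of the selection event nor a Markov chain, and one set of replays serves all values of $\tau_0$.

Since $P_{\rm rep}$ is non-increasing in $\rho$, we may replace $\rho$ by a binomial lower confidence bound of level $1-\alpha_0$. This adds at most $\alpha_0$ to the error.

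### 3.4 Confidence Intervals

Let $c_\alpha(x)$ be the unique root of $Q(u,x)=\alpha$. Section S1 shows that it decreases in $x$ and that

$$
c_\alpha(1)=\Phi^{-1}(1-\alpha),\qquad c_\alpha(x)=a\sqrt{2\log(1/x)}+O(1). \tag{3}
$$

Inverting the two one-sided tests always gives an interval,

$$
\mathrm{CI}_{\rm rep}=\hat\tau\pm c_{\alpha/2}(\rho)\,\hat\sigma/\sqrt n .
$$

If $p\to1$, then $\rho\to1$ in probability, and this is asymptotically Neyman's interval for the full sample.

Our second interval is valid in finite samples and needs no cut-off. Define

$$
\rho_i=\mathbb E(f\mid X,H_i=1),\qquad \delta_i=1-\rho_i/\rho .
$$

Thus $\eta(1-\delta_i)$ is the probability that unit $i$ is masked in a successful replay. If $Z_i\in\{0,1\}$, put $m_i=(2Z_i-1)(Y_i-\tfrac12)$ and $r_i=\tfrac12$. Otherwise put $m_i=0$ and $r_i=1$. In both cases $|\tau_i-m_i|\le r_i$. Let

$$
\xi_i=\frac{m_i}{e_i(Z_i)},\qquad k_\alpha=\frac{\sqrt{\log(2/\alpha)/2}}{\eta\, e_0},
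$$

$$
\mathrm{CI}_{\rm fin}=\frac1n\sum_i\{(1-\delta_i)\xi_i+\delta_im_i\}\ \pm\ \Big(\frac1n\sum_ir_i|\delta_i|+\frac{k_\alpha}{\sqrt n}\Big).
$$

**Theorem 3.** *Under (A1)–(A3), for every $n$, population, rule and possible value $s$,*

$$
\mathbb P(\tau\in\mathrm{CI}_{\rm fin}\mid S=s)\ge1-\alpha,\qquad
\mathbb E(|\mathrm{CI}_{\rm fin}|\mid S=s)\le\frac{\eta^{-1}\sqrt{2\log(1/p)}+2k_\alpha}{\sqrt n}.
$$

The two intervals can be combined. Report $\mathrm{CI}_{\rm rep}$ if $\rho\ge e^{-L_n}$, and otherwise report $\mathrm{CI}_{\rm fin}$ computed with error level $1/n$. By Theorems 2 and 3, the conditional coverage is at least $1-\alpha-o(1)$, uniformly under (A1)–(A4).

## 4 Optimality

For the converse results we take a single stage, two arms with $e_i\equiv e_0=1/2$, and binary outcomes. Then $\xi_i=(2Z_i-1)(2Y_i-1)\in\{-1,1\}$. Write $v_i=(1-H_i)\xi_i$ for the score visible at the interim analysis. The *threshold rule* with parameter $\kappa\in\mathbb R$ takes $I$ to be all units and sets

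$$
S=\mathbf 1\Big\{\sum_iv_i\ge\kappa\sqrt{(1-\eta)n}\Big\}.
$$

### 4.1 Power

Let $\mathbb P_\theta$ draw the units independently, with $y_i(1)$ and $y_i(0)$ Bernoulli with means $\frac12+\frac{\theta}{2\sqrt n}$ and $\frac12-\frac{\theta}{2\sqrt n}$. For $\theta=0$, take $y_i(1)=y_i(0)$.

**Theorem 4.** *Consider the threshold rule with fixed $\kappa$, and condition on $S=1$.*

1. *Under $\mathbb P_0$, $P_{\rm rep}(0)$ converges in law to the uniform distribution.*
2. *Under $\mathbb P_\theta$ with $\theta>0$, no test with selective level $\alpha$ under Fisher's null has larger limiting power than the test $P_{\rm rep}(0)\le\alpha$.*
3. *Let $c'\le c_\alpha$ be continuous, with $c'(x_0)<c_\alpha(x_0)$ for some $x_0\in(0,1)$. Then, for some $\kappa$, the critical value $c'(\rho)$ has limiting selective type-I error above $\alpha$.*

The competitors in part 2 include all selective randomization tests. After threshold selection, therefore, protection against heterogeneity and against arbitrary rules costs nothing when testing for efficacy. Part 3 shows that the function (1) cannot be improved.

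### 4.2 Length

Call a rule *monotone* at $s$ if, with the other units fixed, the indicator of $S=s$ is a non-decreasing function of $(v_i)_{i\in I}$. Threshold rules are monotone. So is the rule that picks the subgroup $I$ maximizing $\sum_{i\in I}v_i$ over any fixed collection of subgroups, with ties broken in a fixed order. This includes the choice of a cut-off for a continuous biomarker.

**Theorem 5.** *Let $\mathrm{CI}$ be any interval with coverage at least $1-\alpha$ given $S=s$, for every binary population. Put $\bar\xi=n^{-1}\sum_{i\in I}\xi_i$. Then*

$$
\mathbb P_0(0\in\mathrm{CI}\text{ and }\bar\xi\in\mathrm{CI}\mid S=s)\ge1-2\alpha .
$$

*If the rule is monotone at $s$, then for every $n$*

$$
\mathbb P_0\big(|\mathrm{CI}|\ge|\mathrm{CI}_{\rm fin}|-3k_\alpha/\sqrt n\ \big|\ S=s\big)\ge1-3\alpha .
$$

The comparison holds rule by rule, with leading constant one, at populations that have no treatment effect at all.

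For the threshold rule under $\mathbb P_0$, the conditional limit law of $\sqrt n\,\bar\xi$ is that of $\sqrt{1-\eta}\,N_1+\sqrt\eta\,N_2$ given $N_1\ge\kappa$, where $N_1,N_2$ are independent standard normals. As $n\to\infty$ and then $\kappa\to\infty$, every valid interval therefore needs length about

$$
\sqrt{2(1-\eta)\log(1/p)/n}.
$$

In contrast, the data-splitting interval based on the masked units stays within $O_P(n^{-1/2})$ of zero, uniformly in $\kappa$. The proof of Theorem 5 exhibits populations that generate the same data and have $\tau=\bar\xi$. Hence its worst-case conditional coverage for $\tau$ tends to zero.

This separates the two frameworks for inference. Under random sampling, a hold-out sample gives intervals of order $n^{-1/2}$ for the population effect after any selection. For the average effect among the participants, no method does.

## 5 Discussion and Outlook

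The replication probability is enough to make Neyman's analysis valid after any selection based on unmasked data. Theorem 1 is not specific to experiments and applies to any sum of bounded independent terms.

There are several limitations. Outcomes are bounded and assignments are independent within a stage, so complete randomization is not covered. The rule must be available for replay. The p-value is conservative when the selection is unstable for reasons unrelated to the target. This happens in particular if the treatment probabilities vary continuously with the interim data, because they must then be part of $S$. Theorem 2 is asymptotic, and we have not studied its small-sample accuracy by simulation. Finally, the optimality results concern balanced binary trials, and the shortest interval after a non-monotone rule remains unknown.

## Supplementary Material

Throughout, $C$ denotes constants that may depend on the fixed parameters but not on $n$, $L$, $f$ or the population.

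### S1 The Function $Q$ and a Test Function

Write $x=\Phi(h)$ and $\lambda(h)=\phi(h)/\Phi(h)$. Recall that $\lambda=(\log\Phi)'$, that $-1<\lambda'<0$, and that $\lambda(h)=\sqrt{2\log(1/x)}+O(1)$ uniformly in $h$. Define

$$
A=\int_0^\infty\frac{\phi(u+s)\Phi(h+as)}{\phi(u)\Phi(h)}\,ds,\qquad
B=\int_0^\infty\frac{\phi(u-s)\Phi(h-as)}{\phi(u)\Phi(h)}\,ds,
$$

so that $Q(u,x)=A/(A+B)$.

Because $\lambda$ decreases, $A$ is strictly decreasing and $B$ is strictly increasing in both $u$ and $h$. Hence $Q$ decreases in both arguments. It is continuous on $\mathbb R\times(0,1]$ by dominated convergence in (1).

Put $w=u-a\lambda(h)$. Since $1+a^2=1/\eta$, the integrand of $A$ lies between $e^{-ws-s^2/(2\eta)}$ and $e^{-ws-s^2/2}$. The same holds for $B$ with $-w$ in place of $w$. The partial derivatives of either integrand in $(u,h)$, up to order two, are bounded by $C(1+s)^2$ times the integrand.

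It follows that $Q\to1$ as $w\to-\infty$ and $Q\to0$ as $w\to\infty$, uniformly in $h$. For fixed $\alpha\in(0,1/2)$ we obtain three facts.

* **(F1)** On $\{Q\le1/2\}$ we have $w\ge-C$, so $A$ and its derivatives up to order two are bounded.
* **(F2)** On $\{Q\ge\alpha\}$ we have $w\le C$, so $B$ and its derivatives up to order two are bounded.
* **(F3)** On $\{\alpha\le Q\le1/2\}$ we have $|w|\le C$ and $A+B\ge1/C$, so the derivatives of $Q$ in $(u,h)$ up to order two are bounded.

Fact (F3) gives $c_\alpha(x)=a\lambda(h)+O(1)$, which proves (3).

**Lemma S1.** *If $0<\alpha<\alpha+\varepsilon<1/2$, there is $\gamma\in(0,1/2)$ such that $Q(u,x)\le\alpha$ implies $Q(u-\gamma,(1-\gamma)x)\le\alpha+\varepsilon$.*

*Proof.* By monotonicity it suffices to take $u=c_\alpha(x)$. For $x\in[1/2,1]$ these points lie in a compact set, and uniform continuity applies. For $x\le1/2$, multiplying $x$ by $1-\gamma$ changes $h$ by at most $C\gamma$, because $dh/d\log x=1/\lambda(h)\le1/\lambda(0)$. Along the segment between the two points in the $(u,h)$-plane, $Q$ increases from $\alpha$. By (F3) it does so at a bounded rate while it stays below $1/2$. ∎

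From now on we also use the coordinate $\ell=\log x$, and subscripts denote partial derivatives.

**Lemma S2.** *Let $0<\alpha<\alpha+\varepsilon<1/2$ and $\gamma\in(0,1)$. There is a smooth function $g(u,\ell)$, bounded together with its derivatives up to order two on $\{x\le1-\gamma\}$, such that $g+g_\ell\ge0$ and*

$$
\mathcal Ag:=g_u+a\lambda(h)(g+g_\ell)-ug\ \le\ \alpha+\varepsilon-\mathbf 1\{Q\le\alpha\}.
$$

*Proof.* Let $\nu$ be a smooth probability density supported in $[\alpha,\alpha+\varepsilon]$, with mean $\bar t$. Set

$$
g=\Gamma(A,B),\qquad \Gamma(A,B)=\int\min\{(1-t)A,\ tB\}\,\nu(t)\,dt .
$$

The function $\Gamma$ is smooth, homogeneous of degree one and non-decreasing in each argument.

*Boundedness.* We have $g=(1-\bar t)A$ when $Q\le\alpha$, and $g=\bar tB$ when $Q\ge\alpha+\varepsilon$. In between, $g=(A+B)\,\Gamma(Q,1-Q)$. So (F1)–(F3) bound $g$ and its derivatives in $(u,h)$. On $\{x\le1-\gamma\}$ the function $\lambda$ is bounded away from zero. Hence $dh/d\ell=1/\lambda$ and $d^2h/d\ell^2=-\lambda'/\lambda^3$ are bounded there, and the bounds carry over to $(u,\ell)$.

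*Monotonicity.* We have $g+g_\ell=\partial_x(xg)$ and $xg=\Gamma(xA,xB)$. Both $xA$ and $xB$ increase in $x$, so $g+g_\ell\ge0$.

*The inequality.* Since $\lambda\partial_\ell=\partial_h$, any smooth $k$ satisfies

$$
\mathcal Ak=\frac{(\partial_u+a\partial_h)\{\phi(u)\Phi(h)k\}}{\phi(u)\Phi(h)} .
$$

On $\phi(u\pm s)\Phi(h\pm as)$, the operator $\partial_u+a\partial_h$ acts as $\pm\partial_s$. Integrating over $s$ gives $\mathcal AA=-1$ and $\mathcal AB=1$. By the chain rule and Euler's identity $\Gamma=A\Gamma_A+B\Gamma_B$,

$$
\mathcal Ag=\Gamma_B-\Gamma_A=\int_{t<Q}t\,\nu(t)\,dt-\int_{t>Q}(1-t)\,\nu(t)\,dt=\bar t-\int_{t>Q}\nu(t)\,dt .
$$

The last integral is non-negative, and it equals one when $Q\le\alpha$. ∎

### S2 Consequences of Masking

We work in the setting of Section 3.1, with $\rho_i$ and $\delta_i$ as in Section 3.4. The variable $\rho_i$ does not depend on $X_i$, and $0\le\rho_i\le\rho/\eta$. Moreover,

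$$
\delta_i=\mathbb E_f(1-H_i/\eta\mid X).
$$

We use the following case of a theorem of Sakhanenko (1984); see also Zaitsev (2002). Let $W_1,\dots,W_n$ be independent and centred, with total variance $s^2$. Suppose that $\omega\,\mathbb E|W_i|^3e^{\omega|W_i|}\le\mathbb EW_i^2$ for all $i$ and some $\omega>0$. Then, on an extended probability space, there is $N\sim\mathcal N(0,s^2)$ with

$$
\mathbb E\exp\Big(c\,\omega\Big|\sum_iW_i-N\Big|\Big)\le1+\omega s,
$$

where $c>0$ is an absolute constant. The condition holds whenever $|W_i|\le1/(2\omega)$.

**Lemma S3.** *Let $U_i$ be a centred function of $X_i$ with values in an interval of length $d$. Then:*

*(a) $\sum_i\delta_i^2\le\log(1/\rho)/(2\eta^2)$.*

*(b) $R=\sum_iU_i(1-\delta_i)$ satisfies $\mathbb P_f(|R|\ge t)\le2\exp\{-2\eta^2t^2/(nd^2)\}$.*

*(c) For $L\ge1$, $\ \mathbb E_f\big(|\sum_iU_i|\,\mathbf 1\{\rho\ge e^{-L}\}\big)\le Cd\sqrt{nL}$.*

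*(d) For $T_i$ as in Theorem 1, put $V=\sum_iT_i^2$ and $D=\sum_iT_i\delta_i$. If $\rho=\Phi(h)\in(0,1)$, then*

$$
D\le a\sqrt V\,\lambda(h)+Cn^{-1/2}\log(n/\rho).
$$

*Proof.* (a) Condition on $X$ and let $b$ be a unit vector. Jensen's inequality, the bound $f\le1$ and Hoeffding's lemma give

$$
\exp\Big(t\sum_ib_i\delta_i\Big)\le\rho^{-1}\,\mathbb E\exp\Big\{t\sum_ib_i(1-H_i/\eta)\Big\}\le\rho^{-1}e^{t^2/(8\eta^2)} .
$$

Optimize over $t>0$ and $b$.

(b) We have $R=\mathbb E_f(\sum_iU_iH_i/\eta\mid X)$. Under $\mathbb P_f$, given $H$ and the unmasked variables, the masked variables are independent with their original laws. Jensen's inequality and Hoeffding's lemma give $\mathbb E_fe^{tR}\le\exp\{t^2nd^2/(8\eta^2)\}$ for all real $t$. Apply Chernoff's bound.

(c) Write $\sum_iU_i=R+\sum_iU_i\delta_i$. Bound the first term by (b), and the second by Cauchy–Schwarz and (a).

(d) Condition on $X$ and put $W=\sum_iT_i(1-H_i/\eta)$. Then $D=\mathbb E(fW\mid X)/\rho$. The sum $W$ has variance $a^2V\le a^2M^2$, and its terms are bounded by $M/(\eta\sqrt n)$. Apply Sakhanenko's theorem with $\omega=\eta\sqrt n/(2M)$ to obtain $N$.

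Since $0\le f\le1$ has conditional mean $\Phi(h)$, the Neyman–Pearson lemma gives $\mathbb E(fN\mid X)\le a\sqrt V\phi(h)$. By Jensen's inequality,

$$
\frac{\mathbb E(f|W-N|\mid X)}\rho\le\frac1{c\,\omega}\log\frac{1+\omega aM}\rho .
$$

Combining the two bounds proves (d). ∎

### S3 Proof of Theorem 1

We may assume $\alpha+2\varepsilon<1/2$, and it suffices to prove the bound with $2\varepsilon$ in place of $\varepsilon$.

**Step 1: Reduction.** Take $\gamma$ from Lemma S1 and replace $f$ by $(1-\gamma)f$. This leaves $\mathbb P_f$ and the $\delta_i$ unchanged, and now $\rho,\rho_i\le1-\gamma$. In terms of the new $\rho$, the event in the theorem is contained in

$$
F=\{Q(T,\rho)\le\alpha+\varepsilon,\ \rho\ge e^{-2L}\}.
$$

Let $g$ be given by Lemma S2 at level $\alpha+\varepsilon$. Choose a smooth function $\zeta(\ell)\in[0,1]$ with $\zeta=0$ for $\ell\le-3L$, $\zeta=1$ for $\ell\ge-2L$, and $|\zeta'|+|\zeta''|\le C/L$. Put

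$$
k=\zeta g,\qquad G(u,x)=x\,k(u,\log x),\qquad G(u,0)=0,\qquad E=\{\rho\ge\eta e^{-3L}\}.
$$

For $x\le1-\gamma$ we have $|G_{uu}|\le Cx$, $|G_{ux}|\le C$ and $|G_{xx}|\le C/x$.

**Step 2: Integration by parts.** Neither $T-T_i$ nor $\rho_i$ depends on $X_i$. Therefore

$$
\mathbb E\{T_i\,G(T-T_i,\rho_i)\}=0. \tag{S.1}
$$

Expand $G$ along the segment $(T-tT_i,\ x_t)$, where $x_t=\rho(1-t\delta_i)$ and $0\le t\le1$. We have $(1-t)\rho\le x_t\le\rho/\eta$. The integral form of the remainder is thus at most

$$
C\int_0^1(1-t)\Big(x_tT_i^2+\rho|T_i\delta_i|+\frac{\rho^2\delta_i^2}{x_t}\Big)dt\le C\rho\,(T_i^2+\delta_i^2).
$$

Outside $E$, the function $G$ vanishes near the whole segment. With $k$ and its derivatives evaluated at $(T,\log\rho)$, we obtain

$$
G(T-T_i,\rho_i)=\rho\{k-T_ik_u-\delta_i(k+k_\ell)+\Delta_i\},\qquad |\Delta_i|\le C(T_i^2+\delta_i^2)\mathbf 1_E .
$$

Insert this into (S.1), sum over $i$ and divide by $\mathbb Ef$. The factor $\rho/\mathbb Ef$ turns $\mathbb E$ into $\mathbb E_f$, so

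$$
\mathbb E_f\{Vk_u+D(k+k_\ell)-Tk\}=\mathbb E_f\sum_iT_i\Delta_i .
$$

By Lemma S3(a), the right-hand side is at most $CL/\sqrt n$ in absolute value. Lemma S3(c), applied to $U_i=T_i^2-\mathbb ET_i^2$ with $d=M^2/n$, gives

$$
\mathbb E_f(|V-1|\,\mathbf 1_E)\le C\sqrt{L/n}. \tag{S.2}
$$

Since $k_u$ is bounded and vanishes outside $E$,

$$
\mathbb E_f\{k_u+D(k+k_\ell)-Tk\}\ge-CL/\sqrt n. \tag{S.3}
$$

**Step 3: Comparison with the threshold rule.** The integrand in (S.3) equals

$$
\zeta\,\mathcal Ag\ +\ \zeta\,(D-a\lambda)(g+g_\ell)\ +\ Dg\,\zeta',
$$

where $\lambda=\lambda(\Phi^{-1}(\rho))$. We bound the three terms in turn.

The first term is at most $\alpha+2\varepsilon-\mathbf 1_F$ by Lemma S2.

For the second term, recall that $0\le g+g_\ell\le C$, and note that $\lambda\le C\sqrt L$ on $E$. Lemma S3(d), together with $L\ge\log n$ and $|\sqrt V-1|\le|V-1|$, shows that on $E$

$$
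D-a\lambda\le C\sqrt L\,|V-1|+CL/\sqrt n .
$$

By (S.2), the second term has mean at most $CL/\sqrt n$.

For the third term, Cauchy–Schwarz and Lemma S3(a) give $|D|\le C\sqrt L$ on $E$. So this term is at most $C/\sqrt L$.

Substituting into (S.3) yields

$$
\mathbb P_f(F)\le\alpha+2\varepsilon+C(L/\sqrt n+1/\sqrt L).\qquad ∎
$$

### S4 Proofs of Theorem 2, Corollary 1 and Theorem 3

We condition on the units outside $I$ and use Proposition 1. Averaging over these units gives the statements conditional on $S=s$ alone.

**Proof of Theorem 2.** By monotonicity we may take $\tau_0=\tau$. Let $L=L_n$. Write $U=O_*(b_n)$ if

$$
\mathbb P_f(|U|>tb_n,\ \rho\ge e^{-L})\to0
$$

uniformly as $t,n\to\infty$. By Lemma S3(c), an average of bounded functions of the individual $Z_i$ differs from its mean under the product law by $O_*(\sqrt{L/n})$.

For $l=0,1$, apply this to

$$
N_l=\frac1n\sum_{Z_i=l}\frac1{e_i(l)},\qquad U_l=\frac1n\sum_{Z_i=l}\frac{y_i(l)-\bar y(l)}{e_i(l)},
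$$

whose means are $1$ and $0$. We get $\hat\mu_l-\bar y(l)=U_l/N_l=U_l+O_*(L/n)$.

Put $T_i=(\xi_i^\circ-\mathbb E\xi_i^\circ)/(\sigma\sqrt n)$. These satisfy the conditions of Theorem 1 with $M=2/(e_0\sigma_0)$. Since $\sum_i\mathbb E\xi_i^\circ=0$,

$$
\sqrt n(\hat\tau-\tau)=\sigma T+O_*(L/\sqrt n).
$$

In the same way,

$$
\hat\sigma^2=\frac1n\sum_i\mathbb E(\xi_i^\circ)^2+O_*(\sqrt{L/n})\ \ge\ \sigma^2-O_*(\sqrt{L/n}). \tag{S.4}
$$

If $P_{\rm rep}(\tau)\le\alpha$, then $\rho\ge e^{-L}$ and $\sqrt n(\hat\tau-\tau)\ge\hat\sigma\,c_\alpha(\rho)$. Here $0<c_\alpha(\rho)\le C\sqrt L$ by (3). It follows that

$$
T\ge c_\alpha(\rho)-O_*(L/\sqrt n).
$$

Fix a small $\varepsilon>0$ and take $\gamma$ from Lemma S1. Since $L=o(\sqrt n)$, rejection implies $Q(T+\gamma,\rho)\le\alpha$ outside an event of probability $o(1)$. By Lemma S1 and monotonicity, it then implies $Q(T,\rho)\le\alpha+\varepsilon$. Theorem 1 bounds the rejection probability by $\alpha+2\varepsilon+o(1)$, uniformly. As $\varepsilon$ is arbitrary, the theorem follows. ∎

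**Proof of Corollary 1.** Under Fisher's null the imputed population is the true one. Then $P_{\rm sel}$ is the conditional distribution function of a statistic evaluated at that statistic, so it is a valid p-value. The second claim follows from Theorem 2.

For the last claim, note that the imputed population has average effect zero and gives $S=s$ positive probability. Let $\bar Y$ be the mean observed outcome in $I$. The variance in (A4) for the imputed population is

$$
\tilde\sigma^2=\frac1n\sum_i(Y_i-\bar Y)^2\Big\{\frac1{e_i(0)}+\frac1{e_i(1)}\Big\}\ge\frac4n\sum_i(Y_i-\bar Y)^2 .
$$

Each $\hat\mu_l$ minimizes $\sum_{Z_i=l}(Y_i-\mu)^2/e_i(l)$ over $\mu$. Hence $\hat\sigma^2\le e_0^{-2}n^{-1}\sum_i(Y_i-\bar Y)^2$, and so $\tilde\sigma\ge2e_0\hat\sigma$.

By (S.4), on $\{\rho\ge e^{-L_n}\}$ we have $\tilde\sigma\ge e_0\sigma_0$ outside an event of probability $o(1)$. Theorem 2, applied to the imputed population at level $\alpha-\varepsilon$, then shows that $P_{\rm rep}(0)\le\alpha-\varepsilon$ implies $P_{\rm sel}\le\alpha-\varepsilon+o(1)$. ∎

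**Proof of Theorem 3.** Under the product law, $U_i=\xi_i-\tau_i$ is centred and lies in an interval of length $1/e_0$. With $R=\sum_iU_i(1-\delta_i)$,

$$
n\tau-\sum_i\{(1-\delta_i)\xi_i+\delta_im_i\}=\sum_i\delta_i(\tau_i-m_i)-R .
$$

The sum on the right is at most $\sum_ir_i|\delta_i|$ in absolute value. By Lemma S3(b), $|R|\le k_\alpha\sqrt n$ with conditional probability at least $1-\alpha$. This proves coverage.

By Cauchy–Schwarz and Lemma S3(a),

$$
\frac2n\sum_ir_i|\delta_i|\le\frac{\sqrt{2\log(1/\rho)}}{\eta\sqrt n}.
$$

The bound on the expected length follows from (2) and Jensen's inequality. ∎

### S5 Proofs of Theorems 4 and 5

**Proof of Theorem 4.** Under $\mathbb P_\theta$, the vectors $Z$, $H$ and $\xi$ are independent, and the $\xi_i$ are independent signs with mean $\theta/\sqrt n$. Put $T=n^{-1/2}\sum_i\xi_i$ and $\beta=-\kappa/\sqrt\eta$.

Given $\xi$, the sum $\sum_iv_i$ has mean $(1-\eta)\sqrt n\,T$ and variance $n\eta(1-\eta)$. The Berry–Esseen theorem gives

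$$
\rho=\Phi(aT+\beta)+O(n^{-1/2}).
$$

So $\mathbb P_\theta(S=1)$ has a positive limit. Given $S=1$, the law of $T$ converges to the density proportional to $\phi(t-\theta)\Phi(at+\beta)$.

Each arm contains a share $1/2+o_P(1)$ of the units, and $\hat\sigma\to1$ in probability. Hence $\sqrt n\hat\tau/\hat\sigma=T+o_P(1)$. By continuity of $Q$,

$$
P_{\rm rep}(0)=Q\{T,\Phi(aT+\beta)\}+o_P(1).
$$

By (1), the leading term is the survival function of the limit law for $\theta=0$, evaluated at $T$. This proves part 1. It also shows that our test asymptotically rejects when $T$ exceeds the upper $\alpha$-quantile $q_\beta$ of that law.

A test with selective level $\alpha$ at every population satisfying Fisher's null also has selective level $\alpha$ under the mixture $\mathbb P_0$. Given $S=1$, the likelihood ratio of the observed data under $\mathbb P_\theta$ against $\mathbb P_0$ is an increasing function of $T$. The most powerful test therefore rejects for large $T$, and its critical value converges to $q_\beta$. This proves part 2.

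For part 3, choose $\kappa$ such that $\beta=\Phi^{-1}(x_0)-a\,c_\alpha(x_0)$. Then $q_\beta=c_\alpha(x_0)$ and $\Phi(aq_\beta+\beta)=x_0$. In the limit, the test based on $c'$ rejects for all $T>q_\beta$ and, by continuity, on an interval to the left of $q_\beta$. Its limiting size exceeds $\alpha$. ∎

**Proof of Theorem 5.** Let $\mathbb P'$ draw the $y_i(1)$ as independent fair coins and set $y_i(0)=1-y_i(1)$. Under both $\mathbb P_0$ and $\mathbb P'$, the observed outcomes are independent fair coins, independent of $(Z,H)$. The observed data therefore have the same law.

Under $\mathbb P_0$ we have $\tau=0$. Under $\mathbb P'$ we have $\xi_i=\tau_i$ whichever treatment unit $i$ receives, so $\tau=\bar\xi$.

For each fixed population, $\mathbb P(\tau\notin\mathrm{CI},S=s)\le\alpha\,\mathbb P(S=s)$. Average this inequality over each of the two priors. Given $S=s$, the interval misses $0$ with probability at most $\alpha$, and it misses $\bar\xi$ with probability at most $\alpha$. This proves the first claim.

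Now let the rule be monotone. The difference $\rho-\rho_i$ is the mean change in $f$ when $v_i$ is moved from $0$ to $(1-H_i)\xi_i$. It is therefore zero or has the sign of $\xi_i$, so $\xi_i\delta_i=|\delta_i|$. Consequently,

$$
\bar\xi=\frac1n\sum_i|\delta_i|+\frac1n\sum_i\xi_i(1-\delta_i).
$$

Under $\mathbb P_0$ all $\tau_i$ vanish. By Lemma S3(b), the last term is at least $-k_\alpha/\sqrt n$ with conditional probability at least $1-\alpha$. Thus, with conditional probability at least $1-3\alpha$,

$$
|\mathrm{CI}|\ge|\bar\xi|\ge\frac1n\sum_i|\delta_i|-\frac{k_\alpha}{\sqrt n}=|\mathrm{CI}_{\rm fin}|-\frac{3k_\alpha}{\sqrt n},
$$

where the equality uses $r_i=1/2$. ∎
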